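\documentstyle[twocolumn,prl,aps]{revtex}
\begin{document}
\draft

\title{Charge gap of the quarter-filled ladder at arbitrary
repulsion along the legs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quarter-filled ladder, the standard model of NaV$_2$O$_5$, is
proved to be incompressible at small leg hopping $t_\parallel$, for
a Coulomb repulsion $V_\parallel$ of any strength along the legs,
provided $V_\perp>J_\perp$ on the rungs. As $t_\parallel\to0$ the
jump of the chemical potential tends to
$V_\perp-J_\perp-2t_\perp+4\epsilon$, where $-\epsilon$ is the
ground-state energy per site of an Ising chain in a transverse field.
The error is bounded explicitly and uniformly through the Ising
critical point. For every $V_\parallel>0$ it is of second order in
$t_\parallel$, because the carriers attract each other. Two-sided
bounds are also given for finite Hubbard $U$.
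\end{abstract}

\paragraph*{Introduction}
Insulators with one electron per molecular unit differ from ordinary
Mott insulators in that the electron can move inside the unit.
The best known ladder of this kind is $\alpha'$-NaV$_2$O$_5$
\cite{Isobe}. Smolinski {\it et al.} \cite{Smolinski} identified its
V-O-V rungs as the units and estimated the charge gap from isolated
rungs as $E_c=2t_\perp-J_\perp$. Numerical studies support an
insulating state at strong rung hopping \cite{Kohno,Nishimoto}.
It was then recognized that the repulsion $V_\parallel$ along the
legs turns the positions of the electrons on the rungs into a quantum
Ising chain, which can order in a zigzag pattern
\cite{Thalmeier,Mostovoy}. Density-matrix renormalization group
(DMRG) calculations find that the charge gap stays open at this
transition \cite{Vojta,Edegger}, and the estimate $\min(U,3V)$ applies
deep in the ordered phase \cite{Vojta}. We know of no analytic
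expression for the gap between the two limits, and of no proof that
it exists.

Recently Grover \cite{Grover} proved a Mott gap for the half-filled
one-band Hubbard model at large $U$ by bounding world lines that wind
around imaginary time, an idea used earlier for bosons
\cite{Aizenman,Fernandez}. We adopt his representation. His theorem
does not cover the ladder at quarter filling, and it treats an
intersite repulsion as a perturbation that reduces the bound. In the
ladder $V_\parallel$ enlarges the gap, and it couples each charge
strongly to a medium that may be critical.

Here we determine the gap in the presence of this medium. The new
ingredients are an inequality for joining two pieces of the ladder,
the sharp bound on the energy of pinned charges that follows from it,
and a joint estimate of many interacting world lines. The results
require small $t_\parallel$ and do not reach the value of
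$t_\parallel$ in the compound itself (see the Outlook).

\paragraph*{Model and results}
We write $t=t_\parallel$ and $v=V_\parallel/2$. On an open ladder with
rungs $x=1,\dots,L$ and legs $l=1,2$, let
\begin{eqnarray*}
H&=&\sum_x R_x+V_\parallel\sum_{x,l}n_{xl}n_{x+1,l}+T,\\
T&=&\sum_bT_b=-t\sum_{x,l,\alpha}
 (c^\dagger_{xl\alpha}c_{x+1,l\alpha}+{\rm h.c.}),\\
R_x&=&-t_\perp\sum_\alpha(c^\dagger_{x1\alpha}c_{x2\alpha}+{\rm h.c.})
 +V_\perp n_{x1}n_{x2}\\
&&+J_\perp({\bf S}_{x1}\cdot{\bf S}_{x2}-n_{x1}n_{x2}/4),
\end{eqnarray*}
where $b$ labels the bonds $(x,x+1)$. Doubly occupied sites are
excluded, $t,t_\perp>0$, and $V_\perp,V_\parallel,J_\perp\ge0$.
For $V_\perp=0$, $R_x$ gives the rung levels of
Ref.~\cite{Smolinski}. Two electrons on a rung have lowest energy
$u=V_\perp-J_\perp$.

Let $f(\rho)$ be the ground-state energy per rung for $L\to\infty$
at $\rho$ electrons per rung. It is convex. Let $\mu_\pm$ be its
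one-sided derivatives at quarter filling, $\rho=1$. The charge gap
is the width $\Delta=\mu_+-\mu_-$ of the incompressible plateau.

The chain $\sum_x(v\sigma^z_x\sigma^z_{x+1}-t_\perp\sigma^x_x)$ has
ground-state energy $-\epsilon$ per site \cite{Pfeuty}, with
\[
\epsilon={1\over\pi}\int_0^\pi
\sqrt{t_\perp^2+v^2+2t_\perp v\cos k}\;dk .
\]
It is critical at $V_\parallel=2t_\perp$. One has $\epsilon>v$ and
$t_\perp\le\epsilon\le t_\perp+v$, and the last two inequalities are
strict for $v>0$. We define $a=2\epsilon-t_\perp$ and
\begin{equation}
\Delta_0=u-2t_\perp+4\epsilon,\qquad
\Gamma=u+2\epsilon-V_\parallel .
\label{def}
\end{equation}
Then $\Delta_0=2a+u=\Gamma+2g$, where $g=v+\epsilon-t_\perp\ge0$.

{\bf Theorem 1.} {\it Let $\Gamma\ge16t$. Both
$\mu_+-(V_\parallel+a+u)$ and $(V_\parallel-a)-\mu_-$ lie between
$-s-64t^2/\Gamma$ and $16t^2/\Gamma$, with $s=2t$. Hence
\begin{equation}
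\Delta_0-2s-{128t^2\over\Gamma}\le\Delta\le\Delta_0+{32t^2\over\Gamma},
\label{main}
\end{equation}
and $\Delta\ge\Delta_0/4>0$. If $V_\parallel>0$, there are
$c,\kappa>0$, independent of $t$, such that for $2t\le c$ one may take
$s=2t^2/\kappa$. Thus $\Delta=\Delta_0+O(t^2)$.}

Since $\Gamma>u$, the single condition $V_\perp-J_\perp\ge16t$ gives
a gap for all $V_\parallel$. Without intersite repulsion
$\Delta_0=E_c$. At the critical point
$\Delta_0=u+(16/\pi-2)t_\perp$. For $t_\perp,J_\perp\to0$ and
$V_\perp=V_\parallel=V$ it tends to the classical value $3V$.
The sign of $\Gamma$ decides whether the picture of one electron per
rung holds as $t\to0$.

{\bf Theorem 2.} {\it Consider quarter-filled ground states for
$L\to\infty$. If $\Gamma>0$, the fraction of rungs that do not hold
exactly one electron is at most $64t^2/\Gamma^2$. If $\Gamma<0$, the
fraction that do is at most $64t^2/\Gamma^2$.}

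For the extended Hubbard ladder we allow doubly occupied sites and
replace the $J_\perp$ term by $U\sum_ln_{xl\uparrow}n_{xl\downarrow}$.
The two-electron energy becomes
\[
u(U)={U+V_\perp-r(U)\over2},\quad
r(U)=\sqrt{(U-V_\perp)^2+16t_\perp^2}.
\]
We write $\Delta_0(U)$ and $\Gamma(U)$ for (\ref{def}) with $u=u(U)$.

{\bf Theorem 3.} {\it Let $U'=U-2V_\parallel\ge0$,
$V_\perp+r(U')\ge2\epsilon+V_\parallel$ and $\Gamma(U')>96t$. Then
\[
0<\Delta_0(U')-96t\le\Delta\le\Delta_0(U)+16t,
\]
and $|\mu_--(V_\parallel-a)|\le48t$.}

For $V_\parallel=0$ the first two conditions always hold, and the
two bounds agree as $t\to0$. The rest of this Letter proves the
three theorems. The letter $C$ denotes constants independent of $L$,
of the charges and of the temperature.

\paragraph*{Pseudospin chain}
Let $q_x=n_{x1}+n_{x2}-1$ and $m_x=n_{x1}-n_{x2}$. A rung is
{\it neutral} if $q_x=0$ (projector $P_x$) and {\it charged}
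otherwise (projector $Q_x$). Put $\nu=\mu-V_\parallel$. Up to the
constant $(v-\mu)L$ and bounded end terms, $H-\mu N$ equals
\[
K=\sum_x(R_x-\nu q_x)+v\sum_x(q_xq_{x+1}+m_xm_{x+1})+T .
\]
On a neutral rung $m_x=\sigma^z_x$ and $R_x=-t_\perp\sigma^x_x$.
On a charged rung $m_x=0$. Let $e$ be the lowest energy per rung of
$K$ for $L\to\infty$, with $N$ unrestricted. A trial state with all
rungs neutral gives $e\le-\epsilon$.

A {\it segment} is a ladder of $\ell$ rungs whose end rungs are
constrained to be neutral. The constraint removes the hopping on its
end bonds. We write the lowest energy of $K$ on a segment as
\[
G_\ell=(\ell-1)e-t_\perp+b_\ell ,
\]
so that $b_1=0$.

{\bf Lemma 1.} {\it $b_\ell\ge0$ for all $\ell$.}

We join two segments by identifying the last rung of one with the
first rung of the other. After a Jordan-Wigner transformation, rung
by rung, $K$ has only nearest-neighbor terms and we may use ordinary
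tensor products. The real spin of an end rung is decoupled, and we
fix it. Choose ground states of the two segments that are eigenstates
of the exchange of the legs, and expand them in the $\sigma^z$ basis
of the rung to be shared:
\[
\psi={1\over\sqrt2}\sum_\pm\phi_\pm\otimes|\pm\rangle,\qquad
\psi'={1\over\sqrt2}\sum_\pm|\pm\rangle\otimes\phi'_\pm .
\]
Leg exchange is a Hermitian unitary and maps $\phi_+$ to $\phi_-$ up
to a sign. Hence $\|\phi_\pm\|=1$, and
$\xi=\langle\phi_+|\phi_-\rangle=\langle\sigma^x\rangle_\psi$ is real
with $|\xi|\le1$. The same holds for $\phi'_\pm$ and $\xi'$.

Consider the normalized state
\[
\Psi={1\over\sqrt2}\sum_\pm\phi_\pm\otimes|\pm\rangle\otimes\phi'_\pm .
\]
Every term of $K$ except the transverse field on the shared rung is
diagonal in $|\pm\rangle$ and keeps its expectation value. On that
rung $\langle\sigma^x\rangle_\Psi=\xi\xi'$. The energy of $\Psi$ is
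therefore $G_\ell+G_{\ell'}+t_\perp(\xi+\xi'-\xi\xi')$, which gives
\begin{equation}
b_{\ell+\ell'-1}\le b_\ell+b_{\ell'}-t_\perp(1-\xi)(1-\xi').
\label{join}
\end{equation}
Iteration yields $kb_\ell\ge b_{k(\ell-1)+1}$. By the definition of
$e$ the right side is at least $-o(k)$, which proves the lemma.

The same proof applies to the pure Ising chain, with $-\epsilon$ in
place of $e$. There (\ref{join}) resembles a Griffiths inequality.
Our argument uses no positivity of the wave function, so it also
holds with fermionic hopping.

\paragraph*{Pinned charges}
We first record the norms of the hopping processes. Moving a charge
$\pm1$ to a neutral neighbor maps occupation states one to one and
has norm $t$. Annihilating a pair of opposite charges maps each
occupation state to two states, with disjoint images, and has norm
$\sqrt2t$. Pair creation is its adjoint. Every hop on a bond $b$
turns each rung $z\in b$ from neutral to charged or back. The two
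pair-creation channels add in quadrature, so $\|Q_zT_bP_z\|\le2t$.
Hence for any $\eta>0$
\begin{equation}
T_b\ge-\eta Q_z-(4t^2/\eta)P_z ,
\label{cs}
\end{equation}
and likewise with $P_z$ and $Q_z$ interchanged.

A {\it run} is a maximal string of consecutive charged rungs. Fix the
charges on $p\ge1$ runs of total length $k$, keep their neighbors
neutral, and delete the hopping on all bonds that touch any of these
rungs. The ladder falls apart into the runs, $p-1$ segments and two
outer pieces. An outer piece of length $\ell$ has energy at least
$\ell e-C$, because copies of it placed side by side form a trial
state for the infinite ladder. Using $-e\ge\epsilon$, the energy
outside the runs is at least
\[
Le-C+k\epsilon+p(\epsilon-t_\perp)+\sum b_\ell .
\]
Now $k\epsilon+p(\epsilon-t_\perp)=ka-(k-p)(\epsilon-t_\perp)$, and
$k-p$ is the number of bonds inside the runs. Adding the energy of
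the runs, we obtain the following costs above $Le-C+\sum b_\ell$:
\begin{itemize}
\item $a+u-\nu$ for each charge $+1$;
\item $a+\nu$ for each charge $-1$;
\item $v+t_\perp-\epsilon\ge0$ for each bond between like charges;
\item $-g$ for each bond between unlike charges.
\end{itemize}
From now on $\nu$ takes one of the two values
\[
\nu_+=a+u-\Gamma/2,\qquad \nu_-=-a+\Gamma/2 .
\]
At $\nu_+$ we assign each unlike bond to its negative end, and at
$\nu_-$ to its positive end. A rung receives at most two such bonds,
and $2a+u-2g=\Gamma$. In both cases every charged rung then costs at
least $\Gamma/2$. With $k_{\rm like}$ like bonds, the total energy is
at least
\begin{equation}
Le-C+{\Gamma\over2}k+(v+t_\perp-\epsilon)k_{\rm like}+\sum b_\ell .
\label{cost}
\end{equation}

Next we restore the hopping and fix only some of the charges. Choose
$\kappa$ with
\begin{equation}
0\le\kappa\le\min\Big\{{\Gamma\over32},\;v+t_\perp-\epsilon,\;
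\inf_{\ell\ge2}b_\ell\Big\}.
\label{kappa}
\end{equation}
By Lemma 1, $\kappa=0$ is allowed whenever $\Gamma>0$.

{\bf Lemma 2.} {\it Let $\Gamma\ge16t$, and let $\Pi$ project on
prescribed charges $\pm1$ on a nonempty set $S$ of rungs. Let $d$
count the pairs of successive rungs of $S$ that have equal charges
and are not at distance 2. Then, with $D=\Gamma/2-32t^2/\Gamma$,}
\[
\Pi K\Pi\ge(Le-C+D|S|+\kappa d)\,\Pi .
\]

For a given charge configuration, let $M$ consist of the runs that
meet $S$ and their neutral neighbors. Hopping on bonds that touch $S$
is removed by $\Pi$. Call any other bond $(y,y+1)$ {\it left-exposed}
if $S$ has a rung to the left of $y$ and all rungs strictly between
the nearest such rung and $y$ are charged. Define right-exposed in
the mirror way. Such a bond touches $M$ exactly when it is exposed on
at least one side. Exposure does not depend on $q_y$ or $q_{y+1}$, so
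it commutes with $T_b$.

On an exposed bond, mark $z=y$ if the bond is left-exposed and
$z=y+1$ otherwise. Then $z\in M\setminus S$. No rung is marked twice:
if $(y,y+1)$ marks $y$, then $(y-1,y)$ either touches $S$ or is
left-exposed and marks $y-1$. Apply (\ref{cs}) with $\eta=\Gamma/4$
to the exposed bonds. They lower the energy by at most $\Gamma/4$ per
charged rung of $M\setminus S$ and $16t^2/\Gamma$ per neutral rung of
$M$. There are at most $2|S|$ neutral rungs in $M$.

The remaining hops change neither $M$ nor the charges on it. The
remaining operator is thus block diagonal, and each block obeys
(\ref{cost}). Each rung of $S$ retains a cost $D$, and each charged
rung of $M\setminus S$ retains $\Gamma/4$. Finally, a pair counted by
$d$ is a like bond, or encloses a charged rung of $M\setminus S$, or
encloses a single segment with $\ell\ge2$. Each case contributes at
least $\kappa$, and different pairs use different contributions.
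This proves the lemma.

If the whole ladder is itself a segment of length $\ell$, there are
$p+1$ segments and no outer pieces. The same proof then gives the
lemma with $Le-C$ replaced by $(\ell-1)e-t_\perp$.

\paragraph*{Attraction between carriers}
The quantity $b_\ell$ is the extra energy of two carriers separated
by $\ell$ neutral rungs instead of one. Interactions between static
vacancies in Ising chains have been studied numerically \cite{Silva}.
We need a lower bound that is uniform in $\ell$ and survives the
hopping.

{\bf Lemma 3.} {\it Let $v>0$, $\Gamma>0$ and
$c=\min\{\Gamma/8,(\epsilon-t_\perp)/2\}$. If $2t\le c$, then for all
$\ell\ge2$}
\[
b_\ell\ge\min\{c/2,\;t_\perp c^4/(128v^4)\}.
\]

Take the ground state $\psi$ used in Lemma 1. Let $x$ be its end rung
and $y$ the neighbor of $x$. The part of $K$ that connects $P_y$ to
$Q_y$ has norm at most $2t$. On $Q_y$, the segment form of Lemma 2
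with $\kappa=0$ gives $K\ge(\ell-1)e-t_\perp+D$. On $P_y$, the rungs
other than $x$ form a shorter segment, so Lemma 1 gives
\[
K\ge(\ell-1)e-t_\perp+(\epsilon-t_\perp)+v\sigma^z_xm_y .
\]
The operators $\sigma^z_xm_y$ and $\sigma^x_x$ anticommute and have
norm at most 1. Hence
$\langle\sigma^z_xm_y\rangle^2\le1-\xi^2\le2(1-\xi)$. Since
$\min\{D,\epsilon-t_\perp\}\ge2c$, we find
\[
b_\ell\ge c-v\sqrt{2(1-\xi)} .
\]
If $1-\xi\le c^2/(8v^2)$, this is at least $c/2$. Otherwise we join
$\psi$ to its mirror image. Then (\ref{join}) and $b_{2\ell-1}\ge0$
give $b_\ell\ge t_\perp(1-\xi)^2/2$, which proves the lemma.

For $v>0$ and $2t\le c$ we can therefore choose in (\ref{kappa}) a
positive $\kappa$ that does not depend on $t$.

\paragraph*{World lines}
Let $\Gamma\ge16t$, and let $E(N)$ be the lowest energy of $K$ with
$N$ electrons. Put $s=\sqrt{\kappa^2+4t^2}-\kappa$, which is at most
$\min\{2t,2t^2/\kappa\}$. We show that for $N\ne L$
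\begin{equation}
E(N)\ge Le-C+\delta|N-L|,\quad
\delta={\Gamma\over2}-s-{64t^2\over\Gamma}>0 .
\label{linear}
\end{equation}
Take $n=N-L>0$. For $n<0$ one interchanges the roles of the two
charges.

Expand $Z={\rm Tr}_N\,e^{-\beta K}$ in $T$. At finite $L$ and $\beta$
the series converges absolutely. Since $K-T$ conserves every $q_x$,
each term has a periodic history $q_x(\tau)$. As in
Ref.~\cite{Grover}, draw a {\it strand} forward in time where $q_x=1$
and backward where $q_x=-1$. Each hop joins the head of one strand to
the tail of another. The strands form disjoint simple loops on the
space-time cylinder, with winding numbers $0,\pm1$ that add up to $n$.

Following a single loop is not enough here, because Lemma 2 loses a
constant $C$. We follow at least $n$ loops at once. For a set $A$ of
loops of positive winding, let $\theta(A)=1$ if their total winding
is at least $n$, and $\theta(A)=0$ otherwise. Define
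\[
I(A)=\sum_{B\subset A}(-1)^{|A|-|B|}\theta(B).
\]
Then $|I(A)|\le2^{|A|}$, and $I(A)=0$ unless $\theta(A)=1$. In every
history the sum of $I(A)$ over all sets of its positively winding
loops equals 1, by M\"obius inversion. Therefore
\begin{equation}
Z=\sum_AI(A)Z_A ,
\label{mobius}
\end{equation}
where $Z_A$ sums the histories that contain the loops of $A$. The sum
over $A$ includes the integrals over their hopping times.

Between two successive hops of $A$, its strands pin the charges on a
set $S$. Summing all other hops gives the propagator
$\Pi e^{-\tau\Pi K\Pi}\Pi$, whose norm is bounded by Lemma 2. A hop
of $A$ has norm $t$ if it keeps the time direction and $\sqrt2t$ if
it reverses it. Thus $|Z_A|$ is at most $9^Le^{-\beta(Le-C)}$ times
these hopping factors times
\begin{equation}
\exp\Big[-\int_0^\beta(D|S|+\kappa d)\,d\tau\Big].
\label{weight}
\end{equation}

We now convert $\kappa d$ into one-body potentials. Order the loops
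of $A$ from left to right as $\gamma_1,\gamma_2,\dots$. Let
$z_i(\tau)$ be the position of the leftmost strand of $\gamma_{i-1}$
plus 2, and set $z_1=0$. Call a forward strand of $\gamma_i$
{\it misplaced} if it is not at $z_i(\tau)$. Suppose that there are
$k_-$ backward strands at time $\tau$. Each loop has one more forward
than backward strand, so the misplaced strands are counted as follows:
\begin{itemize}
\item at most $2k_-$ belong to loops with several strands;
\item at most $k_-$ are single strands whose preceding loop has
several strands;
\item at most one more belongs to $\gamma_1$.
\end{itemize}
In all other cases $\gamma_{i-1}$ and $\gamma_i$ are single strands.
No loop of $A$ lies between them, so they form a pair counted by $d$.
There are thus at most $d+3k_-+1$ misplaced strands.

In each loop the forward length exceeds the backward length by
$\beta$. Hence (\ref{weight}) is at most
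$e^{\beta\kappa-\beta\delta n}$ times a product of weights for the
individual strands. A forward strand of $\gamma_i$ has energy
$D-\delta$, plus $\kappa$ while it is misplaced. A backward strand
has energy $D+\delta-3\kappa$. We absorb $e^{\beta\kappa}$ in $C$.

Fix $z_i(\tau)$ and sum over $\gamma_i$, dropping all avoidance
constraints, since the weights are now positive. Let ${\cal A}$ be
the adjacency matrix of the chain of rungs. The operator
$\kappa(1-|z\rangle\langle z|)-t{\cal A}$ is bounded below by $-s$,
the energy of the bound state of a single-site well on the infinite
chain. The sums over hops within a forward or backward stretch of
duration $\tau$ are time-ordered propagators. Their norms are at most
$e^{-\lambda_\pm\tau}$, where
\begin{eqnarray*}
\lambda_+&=&D-\delta-s=32t^2/\Gamma,\\
\lambda_-&=&D+\delta-3\kappa-2t\ge9\Gamma/32 .
\end{eqnarray*}
A reversal is the matrix $\sqrt2t{\cal A}$, of norm at most
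$2\sqrt2t$.

Start the loop at a forward crossing of $\tau=0$, for which there are
$L$ choices. A loop with $2j$ reversals then has $2j+1$ stretches. We
integrate over the durations of the first $2j$. The duration of the
last is fixed by closure, and its propagator has norm at most 1. For
every $z_i(\tau)$ and every $\beta$, the sum over $\gamma_i$ is thus
at most
\[
L\sum_{j\ge0}\Big({8t^2\over\lambda_+\lambda_-}\Big)^j\le9L .
\]
We sum over the rightmost loop first and proceed to the left. Since
$|A|\le L$, Eq.~(\ref{mobius}) gives
\[
e^{-\beta E(N)}\le Z\le9^L\sum_{j=1}^L(18L)^j\;
e^{-\beta(Le-C+\delta n)} .
\]
Letting $\beta\to\infty$ at fixed $L$ proves (\ref{linear}).

\paragraph*{Charge gap}
For $L\to\infty$, Eq.~(\ref{linear}) reads
\[
f(\rho)-v-\mu(\rho-1)\ge e+\delta|\rho-1| .
\]
The minimum of the left side is $e$, so it is attained at $\rho=1$.
Hence $\mu_+\ge\mu+\delta$ and $\mu_-\le\mu-\delta$. Taking
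$\mu=V_\parallel+\nu_+$ in the first inequality and
$\mu=V_\parallel+\nu_-$ in the second gives the lower bounds of
Theorem 1. The choice $\kappa=0$ gives $s=2t$, and Lemma 3 gives
$s\le2t^2/\kappa$. Also $4t+128t^2/\Gamma\le3\Gamma/4$ and
$\Gamma\le\Delta_0$, so $\Delta\ge\Delta_0/4$.

For the upper bounds we apply the argument leading to (\ref{cost}) to
$K-T$, with all runs fixed and pure Ising segments between them. For
$N=L$ and either sign of $\Gamma$ this gives
\begin{equation}
K-T\ge-\epsilon L-C+{\Gamma\over2}\sum_xQ_x .
\label{atomic}
\end{equation}
For $\Gamma>0$, use (\ref{cs}) on the left rung of each bond with
$\eta=\Gamma/2$. This yields $f(1)\ge v-\epsilon-8t^2/\Gamma$.
Product states with rung occupations $0101\dots$ and $2121\dots$,
each rung in its lowest level, give
\begin{eqnarray*}
f(1/2)&\le&v-(V_\parallel+t_\perp)/2,\\
f(3/2)&\le&v+(V_\parallel+u-t_\perp)/2 .
\end{eqnarray*}
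By convexity $\mu_+\le2[f(3/2)-f(1)]$ and $\mu_-\ge2[f(1)-f(1/2)]$.
This completes the proof of Theorem 1.

For Theorem 2 with $\Gamma>0$, combine (\ref{atomic}) with (\ref{cs})
at $\eta=\Gamma/4$, and compare with the neutral trial energy
$-\epsilon L+C$. The result is
$(\Gamma/4)\langle\sum Q_x\rangle\le16t^2L/\Gamma+C$. For $\Gamma<0$,
interchange $P$ and $Q$ in (\ref{cs}) and take $\eta=|\Gamma|/4$. The
state $2020\dots$ has energy $(\Gamma/2-\epsilon)L+O(1)$, and the
comparison gives
$(|\Gamma|/4)\langle\sum P_x\rangle\le16t^2L/|\Gamma|+C$.

The term $2s=4t$ in (\ref{main}) cannot be reduced in general. For
$V_\parallel=J_\perp=0$, take fully polarized Fermi seas at
$\rho=1\pm y$. With the lower bound on $f(1)$ they give
\[
\Delta\le\Delta_0-4t\,{\sin\pi y\over\pi y}+{16t^2\over\Gamma y}.
\]
The choice $y=(t/\Gamma)^{1/3}$ shows that
$\Delta=\Delta_0-4t+O(t^{5/3})$ in this case. Any $V_\parallel>0$
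removes the linear term.

\paragraph*{Finite $U$}
Now $q_x\in\{-1,0,1,2,3\}$. Lemma 1 is unchanged. A charged rung has
$m_x=0$ unless it contains a doubly occupied site, and $|m_x|\le2$.
On a bond with a charged end, $vm_xm_y$ is therefore at least $-2v$
times the number of doubly occupied sites on its two rungs. For a
lower bound we may drop these couplings and replace $U$ by
$U-4v=U'$.

The lowest energies of a rung with $q=1,2,3$ are then
\[
u_1=u(U'),\quad u_2=U'+2V_\perp-t_\perp,\quad u_3=2U'+4V_\perp .
\]
A bond between charges $q>0$ and $-1$ costs $-g-v(q-1)$. We assign
the second term to the positive rung, and claim that
\[
a+u_q-2v(q-1)\ge q(a+u_1).
\]
For $q=2$ this is the hypothesis
$V_\perp+r(U')\ge2\epsilon+V_\parallel$. For $q=3$ it follows by
doubling that hypothesis and using $u_1\ge-2t_\perp$. The derivation
of (\ref{cost}) now gives a cost $\Gamma(U')/2$ per unit of $|q_x|$,
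with $\nu_\pm$ defined by $u=u_1$.

For the world lines, draw a forward strand of type $j=1,2,3$ wherever
$q_x\ge j$, and a backward strand wherever $q_x=-1$. A hop ends
exactly one strand on the donor rung and starts exactly one on the
acceptor rung. The strands again form loops of total winding $n$, and
(\ref{mobius}) holds with $|A|\le3L$. The projector $\Pi$ now imposes
the conditions that define the strands of $A$.

Define $M$ as before. Hops on bonds that do not touch $M$ preserve
$M$ and its charges. Hence the configurations in which a given bond
touches $M$ are also invariant under $\Pi T_b\Pi$, and on them we use
$\|T_b\|\le4t$. A run of length $k$ and its neighbors touch at most
$k+3\le4k$ bonds. Lemma 2 follows with $\kappa=0$, with $|S|$
replaced by the number of strands, and with $D=\Gamma(U')/2-16t$.

We extract the factor $e^{-\beta\delta n}$ as before and sum each loop
strand by strand from a forward crossing of $\tau=0$. A hop has norm
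at most $4t$ and leads to one of two rungs and one of four strand
types. Each duration integrates to at most $1/(D-\delta)$. The last
duration is fixed by closure, and its factor is at most 1. The sum is
bounded uniformly in $\beta$ if $D-\delta>32t$. Thus the energy bound
in (\ref{linear}) holds for every positive
$\delta<\Gamma(U')/2-48t$, which gives
\[
\mu_+\ge V_\parallel+a+u(U')-48t,\qquad
\mu_-\le V_\parallel-a+48t .
\]
Conversely, (\ref{atomic}) holds with $\Gamma(U')$ and gives
$f(1)\ge v-\epsilon-4t$. The two product states then yield
$\mu_+\le V_\parallel+a+u(U)+8t$ and $\mu_-\ge V_\parallel-a-8t$.
This proves Theorem 3.

\paragraph*{Outlook}
The values $t_\perp=0.38$~eV and $U=2.8$~eV of Ref.~\cite{Smolinski}
give $J_\perp=4t_\perp^2/U=0.21$~eV and $E_c=0.55$~eV. (The figures
0.41 and 0.71~eV printed there do not follow from these inputs.)
With $V_\perp=V_\parallel=0.46$~eV \cite{Edegger}, Eq.~(\ref{def})
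gives $\Delta_0\approx1.16$~eV and $\Gamma\approx0.63$~eV. The
intersite repulsion thus doubles the strong-rung gap. Theorem 1 then
requires $t_\parallel$ below about 0.04~eV, whereas the compound has
$t_\parallel\approx0.17$~eV. At that value the evidence for a gap
remains numerical. The second-order regime guaranteed by Lemma 3 is
much narrower still. We have not treated inter-ladder couplings or
the lattice.

The results also bear on doping. For $t\to0$ and $\Gamma>0$, $\mu_\pm$
equal the slopes of the chords from $\rho=1$ to $\rho=3/2$ and $1/2$.
In this limit $f$ is linear on both intervals, and its value is
attained by collecting the carriers on every second rung. For
$V_\parallel>0$ the plateau width therefore need not equal the gap
for adding one or two electrons, which is the quantity computed by
DMRG \cite{Vojta,Edegger}.

\paragraph*{Conclusions}
The charge gap of the quarter-filled ladder had been known from
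limiting estimates and from numerical work. We have proved that it
is open at small leg hopping whenever $\Gamma>0$, with no assumption
on the spin or pseudospin excitations. Its limiting value is
$\Delta_0=V_\perp-J_\perp-2t_\perp+4\epsilon$ on both sides of the
Ising critical point and at the point itself. For $V_\parallel>0$
this value is exact through first order in $t_\parallel$. The line
$\Gamma=0$ is the boundary, as $t_\parallel\to0$, of the state with
one electron per rung.

\begin{thebibliography}{99}
\bibitem{Isobe} M. Isobe and Y. Ueda, J. Phys. Soc. Jpn. {\bf 65},
1178 (1996).
\bibitem{Smolinski} H. Smolinski, C. Gros, W. Weber, U. Peuchert,
G. Roth, M. Weiden and C. Geibel, Phys. Rev. Lett. {\bf 80}, 5164
(1998).
\bibitem{Kohno} M. Kohno, cond-mat/9709170.
\bibitem{Nishimoto} S. Nishimoto and Y. Ohta, cond-mat/9805336.
\bibitem{Thalmeier} P. Thalmeier and P. Fulde, Europhys. Lett.
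{\bf 44}, 242 (1998).
\bibitem{Mostovoy} M. V. Mostovoy and D. I. Khomskii, Solid State
Commun. {\bf 113}, 159 (2000).
\bibitem{Vojta} M. Vojta, A. H\"ubsch and R. M. Noack, Phys. Rev. B
{\bf 63}, 045105 (2001).
\bibitem{Edegger} B. Edegger, H. G. Evertz and R. M. Noack,
cond-mat/0505685.
\bibitem{Grover} T. Grover, arXiv:2612.19847.
\bibitem{Aizenman} M. Aizenman, E. H. Lieb, R. Seiringer,
J. P. Solovej and J. Yngvason, Phys. Rev. A {\bf 70}, 023612 (2004).
\bibitem{Fernandez} R. Fern\'andez, J. Fr\"ohlich and D. Ueltschi,
math-ph/0509060.
\bibitem{Pfeuty} P. Pfeuty, Ann. Phys. (N.Y.) {\bf 57}, 79 (1970).
\bibitem{Silva} R. L. Silva, R. C. Silva, R. J. C. Lopes and
A. R. Pereira, arXiv:2607.06511.
\end{thebibliography}
\end{document}
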